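# Semistable components of parabolic Hitchin fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which irreducible components of a fibre of the parabolic Hitchin map are semistable and which are stable, for every fibre, all weights and every genus $\ge1$. More precisely, the Harder–Narasimhan filtration at a general point of any component consists of canonical subbundles. For the parabolic nilpotent cone this gives an explicit list of inequalities. The criterion is false in genus $0$.

*Keywords:* parabolic Higgs bundles, Hitchin fibres, global nilpotent cone, Harder–Narasimhan filtration.

## Introduction

Let $X$ be a smooth connected projective curve of genus $g$ over $\mathbb C$. The Hitchin map sends a Higgs bundle $(E,\theta)$ on $X$ to the characteristic polynomial of $\theta$. Its most degenerate fibre, the global nilpotent cone, is Lagrangian [La, Gi]. Using the Jordan strata of [Sc, MS], Bozec [Bo] listed the irreducible components of this cone. His main theorem says which of them are semistable when $g\ge2$: it is enough to test the finitely many *canonical* subsheaves, made from the kernels and images of the powers of $\theta$. The proof rests on the existence theorem for semistable chains of [BGGH].

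More recently, Seroux [Se] has studied the number of semistable components of the nilpotent cone for reductive groups. For other non-reduced spectral curves, generically semisimple components appear in [Fr], and Jordan strata over nodal multiple curves in the draft [CX]. In the parabolic case, Pouchin [Po] studied the components of the nilpotent cone of a weighted projective line, and Mellit [Me] computed the Betti numbers of the moduli spaces for generic weights. We know of no earlier description of the semistable parabolic components in arbitrary rank.

This paper extends Bozec's criterion to all fibres and all parabolic structures, in a stronger form. Theorem 3.1 states that, at a general point of any component, *every step of the Harder–Narasimhan filtration is canonical*. Its only hypothesis is that no multiple component of the spectral curve is rational, which is automatic for $g\ge1$. Theorem 3.3 shows that stable components are characterized by the corresponding strict inequalities. For $g\ge1$ the one exception is that of ordinary Higgs bundles of non-coprime rank and degree on an elliptic curve.

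The proof does not use chains. From a component violating the theorem, we construct another one that violates it and is strictly more unstable. This is impossible, because a counterexample of minimal rank has bounded instability.

For the parabolic nilpotent cone, Theorem 4.4 makes the criterion purely combinatorial. The degrees of the canonical subbundles are computed by a piecewise linear rule, a form of the combinatorial $R$-matrix of [NY]. We do not give such a formula for the other fibres. In genus $0$ the criterion fails even for hyperbolic orbifolds (Example 3.7), and we offer no replacement for it there.

## 1. Recollection on parabolic Higgs bundles

### 1.1. Parabolic sheaves over a curve

Fix a finite set $D\subset X$ and integers $p_x\ge1$, equal to $1$ outside $D$. Let $\mathcal X$ be the corresponding orbifold curve. Put $F=\mathbb C(X)$, and let $z$ denote a uniformizer at the point under consideration.

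A vector bundle $E$ on $\mathcal X$, or *parabolic bundle*, is a vector bundle on $X$ whose stalks $E_x^0$ are extended to chains of lattices in the generic fibre $E_F$:
$$E_x^i\supseteq E_x^{i+1},\qquad E_x^{i+p_x}=zE_x^i\qquad(i\in\mathbb Z).$$
For $\mathbf i\in\mathbb Z^D$, let $E^{\mathbf i}$ be the bundle on $X$ with stalks $E_x^{i_x}$ along $D$, and let $d^{\mathbf i}(E)$ be its degree. The *class* $[E]$ consists of the rank and all the $d^{\mathbf i}(E)$. Equivalently, it consists of the rank, $d^{\mathbf 0}(E)$ and the multiplicities $e_{x,i}=\dim E_x^i/E_x^{i+1}$. Classes extend additively to coherent sheaves on $\mathcal X$. For a class $\alpha$ of rank $r$, the Euler form satisfies
$$\langle\alpha,\alpha\rangle=(1-g)r^2-\sum_{x\in D}\ \sum_{0\le i<j<p_x}e_{x,i}e_{x,j}.\tag{1.1}$$

Given real weights $0<w_{x,0}<\dots<w_{x,p_x-1}<1$ for $x\in D$, set
$$\deg E=d^{\mathbf 0}(E)+\sum_{x,i} w_{x,i}e_{x,i},\qquad \mu(E)=\deg E/\operatorname{rk}E.$$
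The number $\deg E-|D|\operatorname{rk}E$ is a convex combination of the $d^{\mathbf i}(E)$ with $0\le i_x\le p_x$. The coefficients are $\prod_x(w_{x,i_x}-w_{x,i_x-1})$, where $w_{x,-1}=0$ and $w_{x,p_x}=1$. So an inequality between bundles of equal rank that holds for every $d^{\mathbf i}$ also holds for $\deg$.

### 1.2. Higgs bundles

Let $\Omega$ be the canonical bundle of $\mathcal X$. A *Higgs bundle* is a parabolic bundle $E$ with a map $\theta:E\to E\otimes\Omega$. We regard the sheaves $\mathcal Hom$ of parabolic maps as sheaves on $X$. Explicitly,
$$\mathcal Hom(B,A\otimes\Omega)_x=\{\vartheta\,dz/z\mid \vartheta B_x^i\subseteq A_x^{i+1}\text{ for all }i\}.$$
For $D=\varnothing$ these are ordinary Higgs bundles.

A *subbundle* is a saturated $\theta$-stable subsheaf. Semistability and Harder–Narasimhan (HN) filtrations refer to these, and $\mu_{\min},\mu_{\max}$ denote the extreme HN slopes.

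The groups $\operatorname{Ext}^k(B,A)$ of Higgs bundles are the hypercohomology groups of
$$[\theta,-]:\mathcal Hom(B,A)\longrightarrow\mathcal Hom(B,A\otimes\Omega),$$
see [BR, Yo]. Their Euler characteristic is $\langle A,B\rangle+\langle B,A\rangle$, and $\operatorname{Ext}^2(B,A)=\operatorname{Hom}(A,B)^*$.

### 1.3. The Hitchin fibres

Dividing $\theta$ by a fixed nonzero rational $1$-form gives an operator $y$ on $E_F$. Subbundles of $E$ correspond to $F[y]$-submodules of $E_F$. Let $\boldsymbol\Lambda_{P,\alpha}$ be the reduced stack of Higgs bundles of class $\alpha$ on which $y$ has characteristic polynomial $P$. A *component* is an irreducible component of such a stack. A *general* point is one outside a countable union of proper closed substacks.

**Proposition 1.2.** *Every component of $\boldsymbol\Lambda_{P,\alpha}$ has dimension $-\langle\alpha,\alpha\rangle$.*

For $g\ge2$, see [La, Gi, BKV]. The appendix gives a proof in every genus.

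For components $Z_1,Z_2$, let $\mathbf E(Z_1,Z_2)$ be the stack of exact sequences $0\to A\to E\to B\to0$ with $A\in Z_1$ and $B\in Z_2$. Let $\mathbf E^0(Z_1,Z_2)$ be the open substack where $\operatorname{Hom}(A,B)=0$. The next lemma is familiar from preprojective algebras [BKT].

**Lemma 1.3.**

1. *Every irreducible component of $\mathbf E(Z_1,Z_2)$ has dimension at least $-\langle E,E\rangle$. If $\mathbf E^0(Z_1,Z_2)$ is nonempty, it is irreducible of exactly this dimension and dominates $Z_1\times Z_2$.*
2. *Let $E$ be general in a component $Z$, and let $A\subset E$ be a subbundle with $\operatorname{Hom}(A,E/A)=0$. Then $A\subset E$ is a general point of some $\mathbf E^0(Z_1,Z_2)$.*

*Proof.* Locally on $Z_1\times Z_2$, represent $R\operatorname{Hom}(B,A)$ by vector bundles $K^0\to K^1\to K^2$. Then $\mathbf E=[\ker(K^1\to K^2)/K^0]$, which gives the lower bound. Where $\operatorname{Ext}^2(B,A)=0$, this is a vector bundle stack. This proves (1).

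In (2), the pair lies in one of countably many stacks $\mathbf E^0$. Their maps to the Hitchin fibre are representable, so they do not increase dimension. Hence a general $E$ avoids the images of any given countable family of proper closed substacks of them. ∎

## 2. Canonical subbundles

### 2.1. The setting

A *column* is a pair $c=(Q,n)$, with $Q\in F[y]$ monic irreducible and $n\ge1$. Let $M$ be a finite-dimensional $F[y]$-module, with $Q$-primary part $\bigoplus_jF[y]/Q^{\lambda_j}$, where $\lambda_1\ge\lambda_2\ge\cdots$. The *type* of $M$ is the multiset $m$ containing $(Q,n)$ exactly $\lambda_n-\lambda_{n+1}$ times. It lists the columns of the Young diagrams $\lambda$.

A sub-multiset $I\le m$ gives, for each $Q$, a partition $\kappa$ such that $\lambda-\kappa$ is also a partition. Put
$$M_I=\sum_{Q,j}Q^{\lambda_j-\kappa_j}\,M[Q^{\lambda_j}],\tag{2.1}$$
where $M[Q^k]$ is the kernel of $Q^k$. Since $\kappa$ and $\lambda-\kappa$ are nonincreasing, $M_I$ is the direct sum of the submodules of length $\kappa_j$ of the summands $F[y]/Q^{\lambda_j}$. Thus $M_I$ has type $I$ and $M/M_I$ has type $m-I$. Moreover
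$$(M_{I''}/M_I)_{I'-I}=M_{I'}/M_I\qquad\text{for }I\le I'\le I''.$$

An extension $0\to A\to M\to B\to0$, with $A,B$ of types $a,b$, is *induced* if $M$ has type $a+b$. This is induction of orbits in the sense of [LS].

**Lemma 2.2.** *For fixed $a,b$, being induced is a nonempty open condition. In an induced extension, $A=M_a$.*

*Proof.* We may assume that $M$ is $Q$-primary. For $u,v\ge0$, let $N$ be the preimage of $B[Q^v]$. Since $Q^{u+v}N\subseteq Q^uA$, the lengths satisfy
$$\ell(A[Q^u])+\ell(B[Q^v])=\ell(N/Q^uA)\le\ell(N[Q^{u+v}])\le\ell(M[Q^{u+v}]).$$
Now $\ell(M[Q^k])$ is the total length of the $k$ longest columns of $M$. So the type $a+b$ minimizes all these numbers, which is an open condition. It occurs, by (2.1).

In the induced case, let $u,v$ be the numbers of columns of length $\ge j$ in $a,b$. Then equality holds above, so $M[Q^{u+v}]\subseteq N$ and $Q^vM[Q^{u+v}]\subseteq A$. Hence $M_a\subseteq A$, and the lengths agree. ∎

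The type of a Higgs bundle $E$ is that of $E_F$. Its *canonical subbundles* are the subbundles $E_I$ with generic fibre $(E_F)_I$. In the nilpotent case they are the saturations of the canonical subsheaves of [Bo]. We write $\alpha_I(Z)=[E_I]$ for $E$ general in $Z$.

In a family of constant type, (2.1) is the image of a map of constant rank between kernels of constant rank. A flat limit of the $E_I$ is therefore a subsheaf of full rank of the canonical subbundle of the limit. So *$\deg E_I$ can only increase under a specialization preserving the type*.

Let $\mathbf E^{\rm ind}\subseteq\mathbf E(Z_1,Z_2)$ be the open substack where $A,B$ have the generic types of $Z_1,Z_2$ and the extension is induced.

**Corollary 2.3.** *Every irreducible component of $\mathbf E^{\rm ind}$ dominates a component of the Hitchin fibre. In Lemma 1.3(2), if $\mathbf E^0$ meets $\mathbf E^{\rm ind}$, then $A$ is canonical in $E$.*

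*Proof.* By Lemma 2.2, the representable map from $\mathbf E^{\rm ind}$ to the Hitchin fibre has at most one point in each fibre. The first claim follows from Proposition 1.2 and Lemma 1.3(1). The second holds because $\mathbf E^0$ is irreducible. ∎

### 2.2. Two columns

Let $\pi:C=C_Q\to X$ be the smooth projective curve with function field $L=F[y]/Q$. Our hypothesis on $P$ will be:

**(H)** If $Q^2$ divides $P$, then $C_Q$ has genus at least $1$.

Fix $\mathbf i$. For a Higgs bundle $G$ killed by $Q$, let $G^-\subseteq G^{\mathbf i}\subseteq G^+$ be the largest and the smallest vector bundles on $C$, inside $G_F$, satisfying these inclusions.

Let $A,B$ have types $(Q,n),(Q,n')$ with $n'\le n$. Generically, an extension of $B$ by $A$ is given by the off-diagonal block $\xi$ of its Higgs field, up to commutators with $y$. As $y$ is semisimple on $A_F$ and $B_F$, this class has a unique $L$-linear representative $\psi=\Pi\xi$. We view it as a rational map
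$$\psi:B^-\dashrightarrow A^+\otimes K_C.$$
For $q\in C$, let $\operatorname{ord}_q\psi$ be the least order at $q$ of a maximal minor of $\psi$.

On the extension, $Q(y)$ acts as $Q'(y)\psi$. So the extension is induced exactly when $\psi$ is injective. In that case its canonical subbundle $B^\flat$ of type $(Q,n')$ is generically the image of $\psi$.

The saturation $N\subseteq A^+$ of this image has degree $\deg_CB^--n'(2g(C)-2)+\sum_q\operatorname{ord}_q\psi$ on $C$. Since $(B^\flat)^{\mathbf i}\subseteq N$ and $B^-\subseteq B^{\mathbf i}$, comparing Euler characteristics gives
$$d^{\mathbf i}(B^\flat)\le d^{\mathbf i}(B)-n'(2g(C)-2)+\sum_q\operatorname{ord}_q\psi.\tag{2.4}$$
If $n=n'$, then $B^\flat=A$, and the two sides differ by $\ell(A^+/A^{\mathbf i})+\ell(B^{\mathbf i}/B^-)$.

**Lemma 2.5.** *For each $x\in X$ there is $\xi\in\mathcal Hom(B,A\otimes\Omega)_x$ with $\operatorname{ord}_q\Pi\xi=0$ for all $q$ above $x$.*

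*Proof.* Let $R$ be the integral closure of $\mathcal O_x$ in $L$, and put $i=i_x$ (or $0$ if $x\notin D$). By duality for $\pi$, composition with the trace identifies the $K_C$-dual of an $R$-lattice with its $K_X$-dual. Duality reverses inclusions. Hence the $K_X$-dual of $B_x^i$ generates the dual of $B_x^-$ over $R$.

General $\mathbb C$-linear combinations of generators therefore give an $R$-basis $b_1,\dots,b_{n'}$ of the dual of $B_x^-$ with every $\operatorname{tr}\circ b_k$ regular on $B_x^i$. In the same way we find an $R$-basis $a_1,\dots,a_n$ of $A_x^+$ inside $A_x^i$.

Put $\xi=\sum_{k\le n'}a_k\,(\operatorname{tr}\circ b_k)$. Diagonalizing $y$ over $\bar F$ shows that $\Pi\xi=\sum a_kb_k$, which has order $0$ above $x$. Write $\xi=\vartheta\,dz/z$. For $i\le j<i+p_x$ we have $\vartheta B_x^j\subseteq zA_x^i\subseteq A_x^{j+1}$, as required. ∎

**Lemma 2.6.** *Let $E$ be general in a component, of type $m$. Suppose $I+c+c'\le m$, where $c=(Q,n)$, $c'=(Q,n')$ and $n'<n$. Let $\psi$ be attached to the extension $E_{I+c+c'}/E_I$ of $B=E_{I+c+c'}/E_{I+c}$ by $A=E_{I+c}/E_I$. Then, for every $q\in C$ and $x=\pi(q)$,*
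$$\operatorname{ord}_q\psi=\min\{\operatorname{ord}_q\Pi\xi\mid\xi\in\mathcal Hom(B,A\otimes\Omega)_x\}.$$

*Proof.* A local splitting shows that $\psi$ is one of the $\Pi\xi$. Suppose that $\operatorname{ord}_q\Pi\xi<\operatorname{ord}_q\psi$ for some $\xi$.

Non-injective maps have codimension at least two, because $n'<n$. After changing $\xi$ by a term vanishing to high order at $x$, we may thus assume that $\psi_t=\psi+t\Pi\xi$ is injective for every $t\in\bar L$. Divide the maximal minors of $\psi_t$ by the largest possible common power of a uniformizer at $q$. We get elements of $\mathcal O_{C,q}[t]$ with no common factor. They all vanish at $(q,0)$, as one sees by comparing the coefficients of $t^0$ and $t^{n'}$. The ideal they generate in $\mathcal O_{C,q}[[t]]$ is proper of finite colength, so it is not principal. Therefore *the image of $\psi_t$ is not the generic fibre of a direct summand of $A_q^+[[t]]$*.

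We now realize $\psi_t$ in a global family. Lift $\xi$ to $\hat\xi\in\mathcal Hom(E/E_{I+c},E_{I+c}\otimes\Omega)_x$, and consider $\theta_t=\theta+t\hat\xi$ on $E_x[[t]]$. By Lemma 2.2, it still has type $m$ over $F((t))$, and $E_I$, $E_{I+c}$, $E_{I+c+c'}$ remain canonical.

The space of intertwiners from $\theta_t$ to $\theta$ thus has the same dimension over $F((t))$ as at $t=0$. So the identity lifts to an intertwiner $\gamma\in GL(E_F[[t]])$. Modulo each $t^k$, replace the lattices at $x$ of the constant family $E$ by their images under $\gamma$. Grothendieck's existence theorem gives a family in the Hitchin fibre over $\mathbb C[[t]]$. Its special fibre is $E$, and its $t$-adic completion at $x$ is $(E_x[[t]],\theta_t)$.

Over a dense open substack of the component, disjoint from the other components, the $E_J$, the bundle $A^+$ and the saturated image $N\subseteq A^+$ form families of bundles and subbundles. This substack contains the general point $E$, hence the whole family. Pulling back $N$ contradicts the italicized statement. ∎

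**Proposition 2.7.** *Assume (H), and let $E$ be general in a component. For all $I,J\le m$,*
$$\deg E_I+\deg E_J\le\deg E_{I\wedge J}+\deg E_{I\vee J},$$
*where $\wedge$ and $\vee$ take the minimum and the maximum of multiplicities.*

*Proof.* By telescoping, it suffices to prove that
$$\deg (E_{I+c'}/E_I)\le\deg (E_{I+c+c'}/E_{I+c})$$
for distinct columns $c,c'$. This inequality is symmetric in $c,c'$. If their polynomials differ, the left bundle embeds in the right one, with the same rank. Otherwise we may take $c,c'$ as in Lemma 2.6, and the inequality reads $\deg B^\flat\le\deg B$. Lemmas 2.5 and 2.6 give $\operatorname{ord}_q\psi\le0$ for all $q$ and all $\mathbf i$. Conclude by (2.4) and (H). ∎

### 2.3. Existence of induced extensions

A *twist* $A'$ of a Higgs bundle $A$ is obtained by replacing each chain $A_x^\bullet$ by $\gamma_xA_x^\bullet$. Here the $\gamma_x\in\operatorname{Aut}_{F[y]}(A_F)$ are almost all trivial.

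Decompose $A_F$ into summands $F[y]/Q^k\cong L[\epsilon]/\epsilon^k$. Its automorphism group is the semidirect product of a unipotent group and of general linear groups over the fields $L$, one for each isomorphism class of summands. For a column $c=(Q,n)$ of $A$, let $\det_c\gamma\in L^\times$ be the determinant of $\gamma$ on $(A_{I+c}/A_I)_F$. It is the product of the determinants of the factors attached to the $n$ largest $Q$-primary summands. So it is independent of $I$, and the $\det_c\gamma$ can be prescribed independently. Consequently
$$d^{\mathbf i}(A'_{I+c}/A'_I)=d^{\mathbf i}(A_{I+c}/A_I)+\delta_c(A'),\qquad \delta_c(A')=-\sum_q\operatorname{ord}_q\det\nolimits_c\gamma_{\pi(q)}.\tag{2.8}$$
Call the twist *neutral* if all the $\delta_c(A')$ vanish. Then $[A'_I]=[A_I]$ for all $I$.

**Lemma 2.9.** *A neutral twist of a general point $A$ of a component $Z$ lies in $Z$.*

*Proof.* Let $\mathcal R$ be the sheaf on $X$ of endomorphisms of $A$ commuting with $\theta$. A twist has the form $\mathcal L\otimes_{\mathcal R}A$, with $\mathcal L$ a locally free right $\mathcal R$-module of rank one. Such modules are torsors under the smooth affine group scheme $\mathcal R^\times$ over a curve. They therefore form a smooth algebraic stack, whose connected components are irreducible. As $A$ lies on no component other than $Z$, it suffices to connect $\mathcal L$ to $\mathcal R$.

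Choose one summand of $A_F$ in each isomorphism class. Each $\gamma_x$ is a product of unipotent elements and of an element acting by scalars in $L^\times$ on the chosen summands, and trivially on the others. A unipotent element $1+\nu$ is connected to $1$ through $1+t\nu$.

The remaining scalars define a line bundle on the reduced projective curve $\operatorname{Spec}_X(\mathcal R\cap\prod L)$, where the product runs over all summands. By neutrality, it has degree zero on each irreducible component. Line bundles of multidegree zero form a connected family. ∎

**Proposition 2.10.** *Suppose that $\mu_{\min}(A)\ge\mu_{\max}(B)$ and that the characteristic polynomial of $A\oplus B$ satisfies (H). Then there is an induced extension $0\to A'\to E'\to B'\to0$ in which $A',B'$ are neutral twists of $A,B$.*

*Proof.* Let $a,b$ be the types of $A,B$.

*Gluing.* Choose a rational off-diagonal block $\xi$ defining an induced extension $M$ of $B_F$ by $A_F$. Take any $\xi_x\in\mathcal Hom(B,A\otimes\Omega)_x$ defining induced extensions, with $\xi_x=\xi$ for almost all $x$. Identify the generic fibre of each local extension with $M$, using the identity when $\xi_x=\xi$. The transported lattices define a Higgs bundle $E'$. By Lemma 2.2 the identifications preserve $A_F$. So $A'=E'_a$ and $B'=E'/A'$ are twists of $A$ and $B$.

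By twisting $E'$ we can add an arbitrary integer, independently for each $c$, to those of $\delta_c(A'),\delta_c(B')$ that are defined. It is thus enough to obtain $\delta_c(A')=\delta_c(B')$ for each column $c=(Q,n)$ common to $a$ and $b$.

*An inequality.* For such a column put $\bar A=A/A_{a-c}$ and $\bar B=B_c$. Let $\bar\xi_x$ be the image of $\xi_x$ under the surjection onto $\mathcal Hom(\bar B,\bar A\otimes\Omega)_x$. The extension $E'_{a+c}/E'_{a-c}$ of $\bar B'$ by $\bar A'$ is locally isomorphic to the one defined by $\bar\xi_x$.

Lemma 2.5 gives, for each $c$ and $\mathbf i$, a choice of $\xi_x$ with $\operatorname{ord}_q\Pi\bar\xi_x=0$ above $x$. By periodicity, only finitely many $\mathbf i$ matter. Take a general $\mathbb C$-linear combination of these choices and of one induced element. It is induced, and all its orders are $\le0$. At almost all $x$, the block $\xi$ already has all orders zero, and we keep it.

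With these choices, (2.4) and (H) give $\deg\bar A'\le\deg\bar B'$. The slope hypothesis gives $\deg\bar A\ge\deg\bar B$. Hence $\delta_c(A')\le\delta_c(B')$ by (2.8).

*Adding zeros.* By the sentence following (2.4), the difference $\delta_c(A')-\delta_c(B')$ equals $\sum_q\operatorname{ord}_q\Pi\bar\xi_{\pi(q)}$ plus a constant independent of the $\xi_x$. It remains to raise this sum by one for a given $c$, without changing it for the other common columns.

For each $Q$, consider the matrix of the $L$-linear map induced by $\xi_x$ from $B_F[Q]$ to $A_F/QA_F$. Use the bases given by the cyclic summands, in decreasing order of size. For almost all $x$, the order $\operatorname{ord}_q\Pi\bar\xi_x$ is the order of its leading $n\times n$ minor. For almost all $x$, these matrices can also be prescribed independently among matrices regular above $x$, since an $F$-linear surjection is surjective on almost all stalks.

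Take such an $x$ at which all orders are currently zero. Choose $u\in L$ regular above $x$, with a single zero there, which is simple. Prescribe matrices with ones on the diagonal and zeros elsewhere, with one change. For the given $c=(Q,n)$, insert the block $\begin{pmatrix}u&1\\1&0\end{pmatrix}$ in rows and columns $n,n+1$, truncated if it does not fit. The leading minor of size $n$ is then $u$, and all other leading minors are units. A perturbation vanishing to high order makes the new $\xi_x$ induced without changing these orders. ∎

## 3. The semistable locus

A component is *semistable* (resp. *stable*) if it contains a semistable (resp. stable) point. Both conditions are open, so these components correspond to the irreducible components of the semistable (resp. stable) locus. This section proves the following two results.

**Theorem 3.1.** *Assume (H), which holds for every $P$ if $g\ge1$. Let $Z$ be a component of $\boldsymbol\Lambda_{P,\alpha}$, of generic type $m$. For any weights, every step of the HN filtration of a general point of $Z$ is a canonical subbundle.*

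*In particular, the generic HN polygon is the concave envelope of the points $(\operatorname{rk}\alpha_I(Z),\deg\alpha_I(Z))$, and $Z$ is semistable if and only if*
$$\mu(\alpha_I(Z))\le\mu(\alpha)\qquad\text{for all }0<I<m.\tag{3.2}$$

**Theorem 3.3.** *Assume (H), and that $\alpha$ is primitive or $\langle\alpha,\alpha\rangle<0$. Then $Z$ is stable if and only if all the inequalities (3.2) are strict.*

For $g\ge1$, formula (1.1) shows that Theorem 3.3 omits only ordinary Higgs bundles of non-coprime rank and degree on an elliptic curve. None of these is stable. Indeed, the Higgs field would be scalar and the underlying bundle stable, contrary to Atiyah's classification.

We first treat large gaps between slopes, for which (H) is not needed.

**Lemma 3.4.** *Let $A$ be a step of the HN filtration of a general point $E$ of a component, and put $B=E/A$. If $\mu_{\min}(A)>\mu_{\max}(B)+1$, then $A$ is canonical.*

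*Proof.* Let $V$ be the cokernel of $\mathcal Hom(B,A)\to\mathcal Hom(B,A\otimes\Omega)$. The map $\operatorname{Ext}^1(B,A)\to H^0(V)$ is onto. For $x\notin D$,
$$H^1(V(-x))=\operatorname{Ext}^2(B,A(-x))=\operatorname{Hom}(A(-x),B)^*=0.$$
So the image of $\operatorname{Ext}^1(B,A)$ spans $V_F=\operatorname{Ext}^1_{F[y]}(B_F,A_F)$ over $F$. Being a $\mathbb C$-subspace, it is Zariski dense there, and contains an induced extension. Apply Corollary 2.3. ∎

Given $\tau\in\mathbb R$, write $f(G)=\deg G-\tau\operatorname{rk}G$.

**Proposition 3.5.** *Let $(A,B)$ be general in $Z_1\times Z_2$, with $\mu_{\min}(A)\ge\tau\ge\mu_{\max}(B)$. Assume (H) for $A\oplus B$. Then there is a component $Z'$ whose general point $E'$ comes from $\mathbf E^{\rm ind}(Z_1,Z_2)$ and satisfies $f(E'_I)\le f(A)$ for all $I$.*

*Proof.* Proposition 2.10 and Lemma 2.9 give a point of $\mathbf E^{\rm ind}(Z_1,Z_2)$ whose ends are neutral twists of $A$ and $B$. By Corollary 2.3, an irreducible component through this point dominates a component $Z'$.

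Let $E'$ be general in $Z'$, and let $a,b$ be the types of $A,B$. Then $f(E'_a)=f(A)$. Canonical degrees can only increase under specialization, so for $I\le a$ and $J\le b$,
$$f(E'_I)\le f(A_I)\le f(A),\qquad f(E'_{a+J})\le f(A)+f(B_J)\le f(A).$$
For arbitrary $I$, Proposition 2.7 now gives
$$f(E'_I)\le f(E'_{I\wedge a})+f(E'_{I\vee a})-f(E'_a)\le f(A).\qquad∎$$

*Proof of Theorem 3.1.* We use induction on the rank $r$. Note that (H) passes to the divisors of $P$.

Fix $\tau$ outside the countable set of all slopes. On the subbundles of any $E$, the function $f$ has a unique maximizer $E^{>\tau}$, the step of the HN filtration collecting the slopes $>\tau$. Every step arises for some such $\tau$. For a component $Z$ of $\boldsymbol\Lambda_{P,\alpha}$ with general point $E$, put $\varphi(Z)=f(E^{>\tau})$. Call $Z$ *bad* if $E^{>\tau}$ is not canonical.

Suppose two consecutive HN slopes of $E$ differ by more than $1$. The corresponding step $A$ is canonical by Lemma 3.4. Both $A$ and $E/A$ are general by Lemma 1.3, so their HN filtrations are canonical by induction. Then so is that of $E$.

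Hence the generic HN slopes of a bad component lie within $r$ of $\mu(\alpha)$, and $\varphi$ is bounded on bad components. Its values lie in finitely many cosets of $\mathbb Z$. If bad components exist, we can therefore choose one, $Z$, with $\varphi(Z)$ maximal.

Put $A=E^{>\tau}$ and $B=E/A$. By Lemma 1.3, this extension is general in some $\mathbf E^0(Z_1,Z_2)$. Take $Z'$ and $E'$ from Proposition 3.5. We claim that
$$\varphi(Z')\le\varphi(Z).$$
If $Z'$ is bad, this holds by maximality. If it is not, then $\varphi(Z')=\max_If(E'_I)\le f(A)=\varphi(Z)$.

Since $f(E'_a)=\varphi(Z)$, the subbundle $E'_a$ maximizes $f$ in $E'$. So it is a step of the HN filtration, and $\operatorname{Hom}(E'_a,E'/E'_a)=0$. Thus $\mathbf E^{\rm ind}(Z_1,Z_2)$ meets $\mathbf E^0(Z_1,Z_2)$. By Corollary 2.3, $A$ is canonical in $E$, a contradiction. ∎

For stability we need a dimension count, modelled on that of Crawley-Boevey [CB].

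**Lemma 3.6.** *Suppose that $\langle S,S\rangle<0$ for every stable Higgs bundle $S$ of slope $\tau$. Then a general point $E$ of a semistable component of slope $\tau$ has pairwise non-isomorphic Jordan–Hölder factors.*

*Proof.* We use induction on the rank. Let $S\subseteq E$ be stable of slope $\tau$. By Proposition 1.2, the stable Higgs bundles with its class and characteristic polynomial depend on $\rho=1-\langle S,S\rangle\ge2$ parameters. Let $A\subseteq E$ be the largest subbundle of slope $\tau$ whose factors are all isomorphic to $S$. Then $\operatorname{Hom}(A,E/A)=0$.

If $A\ne E$, the pair $(A,E/A)$ is general in a product of components. By induction, $A=S$ and $E/A$ has distinct factors. Since $S$ varies independently of $E/A$, it is not one of them.

Suppose $A=E$. Let $E_i$ be the socle filtration, with $E_i/E_{i-1}=S^{\oplus k_i}$. Put $k=\sum k_i$ and $\sigma=\sum k_i^2$. By duality, $\operatorname{Ext}^2(E/E_i,S^{\oplus k_i})$ has dimension $k_ik_{i+1}$. Building $E$ by successive extensions, we see that such bundles form a locus of dimension at most
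$$\rho-\sigma+(2\rho-2)\sum_{i<j}k_ik_j+\sum_ik_ik_{i+1}\ \le\ (\rho-1)k^2-(\rho-1)(\sigma-1).$$
Here we used $\sum k_ik_{i+1}\le\sigma-1$. The component has dimension $(\rho-1)k^2$. Hence $\sigma=1$ and $E=S$. ∎

*Proof of Theorem 3.3.* Strictness is clearly necessary. Assume that the inequalities are strict. They remain so for nearby weights, so $Z$ is semistable for all nearby weights.

Suppose a general $E\in Z$ has a proper nonzero subbundle $A$ with $\mu(A)=\mu(\alpha)$. The difference $\mu([A])-\mu(\alpha)$ is an affine function of the weights. It vanishes at the given weights and is nonpositive nearby, so it vanishes identically. Thus $[A]$ is proportional to $\alpha$. In particular $\alpha$ is not primitive, and so $\langle\alpha,\alpha\rangle<0$.

Move the weights slightly, so that every class of slope $\tau=\mu(\alpha)$ is proportional to $\alpha$. We still have $\mu(A)=\tau$, and Lemma 3.6 now applies. It gives $\operatorname{Hom}(A,E/A)=0$, so $A\subset E$ is general in some $\mathbf E^0(Z_1,Z_2)$.

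Take $Z'$ and $E'$ from Proposition 3.5. Since $f(E'_I)\le f(A)=0$ for all $I$, Theorem 3.1 shows that $Z'$ is semistable. Lemma 3.6 then gives $\operatorname{Hom}(E'_a,E'/E'_a)=0$. By Corollary 2.3, $A$ is canonical in $E$. This contradicts strictness. ∎

**Example 3.7.** Hypothesis (H) cannot be dropped, or replaced by $\deg\Omega>0$. Take $X=\mathbb P^1$, any set $D$ with all $p_x=2$, and the class of rank $2$ with $d^{\mathbf 0}=1$ and all multiplicities $1$. The component $\theta=0$ has no proper nonzero canonical subbundle. Its general point has underlying bundle $\mathcal O(1)\oplus\mathcal O$, and $\mathcal O(1)$ destabilizes it whenever $\sum_x(w_{x,1}-w_{x,0})<1$. The case $D=\varnothing$ also shows that the bound in Lemma 3.4 is sharp.

## 4. Polytopal description of the nilpotent cone

Now take $P=y^r$, and put $l=2g-2+|D|$ and $\mathbf 1=(1,\dots,1)\in\mathbb Z^D$. Let $\boldsymbol\beta=(\beta_1,\dots,\beta_s)$ be a sequence of classes of nonzero parabolic bundles, with sum $\alpha$ and ranks $n_1\ge\dots\ge n_s$. Call it *admissible* if
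$$d^{\mathbf i}(\beta_{k+1})\le d^{\mathbf i+\mathbf 1}(\beta_k)+n_kl\qquad\text{for all }\mathbf i,\text{ whenever }n_k=n_{k+1}.\tag{4.1}$$
Let $\boldsymbol\Lambda_{\boldsymbol\beta}$ be the stack of nilpotent Higgs bundles for which $G_k=\ker\theta^k/\ker\theta^{k-1}$ has class $\beta_k$. Their columns are the $(y,n_k)$. The following is the parabolic version of [Bo, §2]; compare [Po] in genus $0$.

**Proposition 4.2.** *In every genus, the components of the nilpotent cone are the closures $Z_{\boldsymbol\beta}$ of the $\boldsymbol\Lambda_{\boldsymbol\beta}$, for $\boldsymbol\beta$ admissible.*

*Proof.* The injections $G_{k+1}\to G_k\otimes\Omega$ force admissibility. By the appendix, $\boldsymbol\Lambda_{\boldsymbol\beta}$ has pure dimension $-\langle\alpha,\alpha\rangle$. We must show that it is nonempty and irreducible when $\boldsymbol\beta$ is admissible.

First, the smooth stack $\mathbf{Coh}_\gamma$ of coherent sheaves of class $\gamma$ on $\mathcal X$ is connected. A torsion sheaf degenerates to the sum of its simple factors. The skyscraper at an unmarked point degenerates to the sum of the $p_x$ simple sheaves at any $x$. This settles rank zero. In positive rank, two sheaves of class $\gamma$ contain a common bundle of full rank, and each degenerates to the sum of that bundle and a torsion sheaf.

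By induction on $s$ and purity of dimension, it suffices to show that the map $E\mapsto E''=E/G_1$ to $\boldsymbol\Lambda_{(\beta_2,\dots,\beta_s)}$ has nonempty irreducible fibres of constant dimension. Fix $E''$, whose kernel is $G_2$, and put $G=G_2\otimes\Omega^{-1}$.

The injections $\iota:G\to G_1$ into bundles of class $\beta_1$ form an open substack of a vector bundle stack over $\mathbf{Coh}_{\beta_1-[G]}$. Extensions of $E''$ by $(G_1,0)$ inducing a given $\iota$ are governed by the complex
$$\mathcal Hom(E'',G_1)\longrightarrow\mathcal Hom(E''/G_2,G_1\otimes\Omega).$$
Its differential is generically onto, so $\mathbb H^2=0$. These extensions thus exist and form an irreducible stack, whose dimension depends only on $\boldsymbol\beta$.

It remains to find one $\iota$. Adding a very negative summand to $G$ if necessary, we may assume that the ranks are equal and that $d^{\mathbf i}(\beta_1)\ge d^{\mathbf i}(G)$ for all $\mathbf i$. Write the difference as $k+\sum_xk_{x,i_x}$, with nonnegative integer terms periodic in $i_x$. Refine $G_x^\bullet$ to a periodic chain with one-dimensional steps, and enlarge $G_x^i$ by $k_{x,i}$ steps. The result is a chain because the multiplicities of $\beta_1$ are nonnegative. Finally, enlarge the bundle by length $k$ at an unmarked point. ∎

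Let $\beta,\beta'$ be classes of bundles of ranks $n>n'$, with multiplicities $e_{x,i},e'_{x,i}$. Set
$$\varepsilon_{x,i}=\max_{0\le k<p_x}\ \sum_{j=1}^k\big(e'_{x,i-j}-e_{x,i+1-j}\big).$$
Define $R(\beta,\beta')=(\beta^\flat,\ \beta+\beta'-\beta^\flat)$, where $\beta^\flat$ has rank $n'$ and
$$d^{\mathbf i+\mathbf 1}(\beta^\flat)=d^{\mathbf i}(\beta')-n'l+\sum_{x\in D}\varepsilon_{x,i_x}.\tag{4.3}$$

Given a sub-multiset $I$ of the ranks of $\boldsymbol\beta$, mark the first $I(n)$ entries of rank $n$, for each $n$. Working from left to right, move each marked entry past all the unmarked entries before it, by applying $R$ to adjacent pairs. The mark follows the entry of smaller rank. Let $\beta_I$ be the sum of the marked entries at the end.

**Theorem 4.4.** *We have $\alpha_I(Z_{\boldsymbol\beta})=\beta_I$. Hence, for $g\ge1$ and any weights, $Z_{\boldsymbol\beta}$ is semistable if and only if*
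$$\mu(\beta_I)\le\mu(\alpha)\qquad\text{for every nonempty proper }I.$$
*If $\alpha$ is primitive or $\langle\alpha,\alpha\rangle<0$, it is stable if and only if these inequalities are strict.*

*Proof.* Each ordering of the columns of a general $E$ gives a flag of canonical subbundles. The decreasing order gives the kernel flag. It is enough to show that exchanging two adjacent columns of lengths $n>n'$ changes the graded classes by $R$. In the notation of Lemma 2.6, this means that $[B^\flat]$ is given by (4.3), with $\beta=[A]$ and $\beta'=[B]$.

The map $\psi:B^{\mathbf i}\to A^{\mathbf i+\mathbf 1}\otimes K_X(D)$ has saturated image $(B^\flat)^{\mathbf i+\mathbf 1}\otimes K_X(D)$. So we must show that the least order of its maximal minors is $\varepsilon_{x,i_x}$ at $x\in D$, and $0$ elsewhere. By Lemma 2.6, this order is minimal among all local maps, since changing the source lattice or the local $1$-form shifts all orders by the same constant. Outside $D$ the minimum is $0$.

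At $x\in D$, put $i=i_x$ and choose bases of $B_x^i$ and $A_x^{i+1}$ adapted to the chains. For $i\le j<i+p_x$, they have $e'_{x,j}$ vectors of level $j$ and $e_{x,j+1}$ vectors of level $j+1$ respectively. An entry of $\vartheta$ from level $j$ to level $j'+1$ is arbitrary in $\mathcal O_x$ if $j'\ge j$, and arbitrary in $z\mathcal O_x$ otherwise.

The minimal order is therefore the number of source vectors left over by a largest matching that uses only entries of the first kind. By the defect form of Hall's marriage theorem, this is the largest excess of source vectors over target vectors in the top $k$ levels, for $0\le k\le p_x$. The excess for $k=p_x$ is negative, so we get $\varepsilon_{x,i}$. The remaining assertions are Theorems 3.1 and 3.3. ∎

**Corollary 4.5.** *Let $g\ge1$. Fix $\alpha$ and the ranks and multiplicities of $\beta_1,\dots,\beta_s$. The vectors $(d^{\mathbf 0}(\beta_k))_k$ of the semistable components are the integral points of a convex polytope.*

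*Proof.* Write $d_k=d^{\mathbf 0}(\beta_k)$. The effect of $R$ on multiplicities does not depend on the degrees $d^{\mathbf 0}$, and $R$ exchanges these two degrees up to constants. So $\deg\beta_I$ is a constant plus the sum of the $d_k$ over the marked positions. All conditions are thus linear. The first $d_k$ of each rank is bounded above by semistability, and the others by (4.1). Their sum is fixed, so the polyhedron is bounded. ∎

If $D=\varnothing$ and $J$ is the set of marked positions, then
$$\deg\beta_I=\sum_{k\in J}\Big(d_k-(2g-2)\,n_k\,\#\{j<k\mid j\notin J\}\Big).$$
For $g\ge2$, the semistability statement is then [Bo, Theorem 3.1] in other coordinates.

**Example 4.6.** Let $g=1$, $D=\{x\}$ and $p_x=2$. Let $\alpha$ have rank $3$, $d^{\mathbf 0}=0$ and multiplicities $(2,1)$. Label a rank one class with $e_{x,j}=1$, $j\in\{0,1\}$, by $2d^{\mathbf 0}+j$. Its slope is below $\mu(\alpha)$ if the label is $\le0$, and above it otherwise.

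For ranks $(2,1)$, the map $R$ lowers the label of $\beta_2$ by one, so semistability forces this label to be $1$. For ranks $(1,1,1)$, the labels sum to $1$ and increase by at most $1$ at each step, so semistability forces $(0,0,1)$. Together with $\theta=0$, this gives three semistable components, all stable.

## Appendix A. Dimension of the fibres

We prove Proposition 1.2.

*Upper bound.* Regard $\boldsymbol\Lambda_{\boldsymbol\beta}$ as the stack of flagged bundles with a Higgs field that lowers the flag and is injective between consecutive graded pieces. Let $\mathfrak p\subseteq\mathcal End(E)$ be the bundle on $\mathcal X$ of endomorphisms preserving the flag, and $\mathfrak n$ its nilradical. Deformations are governed by $\mathfrak p\to\mathfrak n\otimes\Omega$.

The generic kernel is the centralizer of $\theta$, of dimension $\sum n_k^2=\operatorname{rk}\mathfrak p-\operatorname{rk}\mathfrak n$. So the map is generically onto, and $\mathbb H^2=0$. Since $\mathfrak n^\vee=\mathcal End(E)/\mathfrak p$, the stack is smooth of dimension
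$$\chi(\mathfrak n\otimes\Omega)-\chi(\mathfrak p)=-\langle\alpha,\alpha\rangle.$$
These countably many stacks partition the nilpotent cone. For any other fibre, let $(E,t\theta)$ tend to $(E,0)$ and use upper semicontinuity of fibre dimension.

*Lower bound.* Locally, the stack of parabolic bundles is $[Y/G]$, with $Y$ a smooth variety and $G$ connected. The Higgs stack is then $[N/G]$, where $N\subseteq T^*Y$ is the union of the conormal bundles to the orbits. Let $h=(\operatorname{tr}\theta^j)_j$ be the Hitchin map on $N$. By semicontinuity, it suffices to show that its fibre has dimension at least $\dim Y$ at a general point $u$ of each irreducible component of $N$.

Let $E$ be the Higgs bundle at $u$. Then $(\mathfrak gu)^\perp/\mathfrak gu=\operatorname{Ext}^1(E,E)$, with the symplectic form given by Serre duality [BR]. The space $T_uN_{\rm red}$ contains the tangent space of a conormal bundle, which is Lagrangian. So its image $T$ in $\operatorname{Ext}^1(E,E)$ satisfies $T^\perp\subseteq T$.

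Put $W=\ker dh$ and $H=H^1(X,\mathcal R)\subseteq\operatorname{Ext}^1(E,E)$, with $\mathcal R$ the sheaf of endomorphisms commuting with $\theta$. The space $H$ is tangent to the smooth family of twists of $E$, so $H\subseteq T\cap W$. For $s\in H^1(\Omega^{1-j})$, the differential of the function $s(\operatorname{tr}\theta^j)$ is, up to sign, the pairing with $js\theta^{j-1}\in H$. Hence $W^\perp\subseteq H\subseteq T\cap W$, and consequently $T^\perp\subseteq W$.

It follows that $(T\cap W)^\perp=T^\perp+W^\perp\subseteq T\cap W$. The preimage of $T\cap W$ in $T_uN_{\rm red}$ therefore has dimension at least $\dim Y$. By generic smoothness, this is the dimension of the fibre at $u$. ∎
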